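\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Hom}{Hom}

\title[Typical ranks below the codimension]{Typical ranks of order-three tensors below the codimension of the Segre variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $(m-1)(n-1)+1\le\ell\le mn$, real $m\times n\times\ell$ tensors are known to have at most two typical ranks. We prove the same for much smaller $\ell$. Let $\rho=mn\ell/(m+n+\ell-2)$. If $m$ and $n$ are comparable and $n^{5/3}\ll\ell\ll n^2$, then every typical rank lies between $\lceil\rho\rceil$ and $\lceil\rho+o(1)\rceil$.

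In particular, almost all formats in this range have a single typical rank, the one predicted by counting parameters. The proof combines real linear sections of smaller Segre varieties with an Euler class argument for quiver representations.
\end{abstract}

\maketitle

\section{Introduction}

General complex tensors of a given format all have the same rank. Over the reals, different open sets of tensors can have different ranks. We bound these ranks for formats $m\times n\times\ell$ with $2\le m\le n\le\ell$.

\begin{definition}
An integer $r$ is a \emph{typical rank} of the format $m\times n\times\ell$ if the real tensors of rank $r$ contain a nonempty open set. Equivalently, a tensor with i.i.d.\ standard Gaussian entries has rank $r$ with positive probability.
\end{definition}

The rank-one tensors form a cone of dimension $m+n+\ell-2$, so every typical rank is at least
\[
\rho:=\frac{mn\ell}{m+n+\ell-2}.
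\]
Our main theorem gives an almost matching upper bound. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{main}
For all $\kappa\ge1$ and $0<\varepsilon\le1$ there is a constant $K$ with the following property. If
\[
m\le n\le\kappa m\qquad\text{and}\qquad Kn^{5/3}\le\ell\le n^2/K,
\]
then every typical rank of real $m\times n\times\ell$ tensors is at most $\lceil\rho+\varepsilon\rceil$. Hence the typical ranks lie in $\{\lceil\rho\rceil,\lceil\rho\rceil+1\}$, and $\lceil\rho\rceil$ is the only one if $\lceil\rho\rceil-\rho\ge\varepsilon$.
\end{theorem}

The closest earlier result is due to Sumi, Miyazaki and Sakata \cite[Theorem 8.1]{SMS17}, with a geometric proof by Breiding, Eggleston and Rosana \cite[Theorem 1.2]{BER}. It says that for $(m-1)(n-1)+1\le\ell\le mn$ the typical ranks lie in $\{\ell,\ell+1\}$; see also \cite{RSW}. For smaller $\ell$ the span of the slices of a general tensor contains no rank-one matrix, and \cite{BER} points to this as the obstacle to going further. In our range their theorem yields only the upper bound $(m-1)(n-1)+2$, which exceeds $\rho$ by a quantity of order $n^3/\ell\gg n$. Other upper bounds come from the maximal rank. Blekherman and Teitler \cite{BT} bound it by twice the smallest typical rank. Buczy\'nski and Micha{\l}ek \cite{BM} bound it by $\rho+O(n^{3/2})$ when all three sides grow proportionally.

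Since $\varepsilon$ is arbitrary, Theorem~\ref{main} determines the typical ranks of most formats in its range. The next theorem is also proved in Section~\ref{sec:proof}.

\begin{theorem}\label{main2}
Fix $\kappa\ge 1$. Let $n\to\infty$ with $m\le n\le\kappa m$, $\ell_0/n^{5/3}\to\infty$ and $\ell_0/n^2\to0$. For all but $o(\ell_0)$ integers $\ell\in[\ell_0,2\ell_0]$, a Gaussian $m\times n\times\ell$ tensor has rank $\lceil\rho\rceil$ with probability one.
\end{theorem}

These results fall short of the statement that all large formats with comparable $m$ and $n$ have at most two typical ranks. We do not treat $\ell<Kn^{5/3}$ or $n^2/K<\ell\le(m-1)(n-1)$, and we do not compute $K$.

The idea of the proof is to cut the space of $m\times n$ matrices into horizontal strips. A linear section of complementary dimension of the Segre variety of a strip has a very large number of points. One can force $mn$ of them to be real by prescribing only $O(\log^2n)$ vectors of the section (Section~\ref{sec:prelim}). These points satisfy many linear relations. In Section~\ref{sec:geo} we show that the relations can be broken: an $r$-dimensional space containing such a section in every strip is a limit of spans of $r$ real rank-one matrices. Section~\ref{sec:quiver} provides the tools to find such a space around the slices of a given real tensor. In Section~\ref{sec:asym} we choose the strips so that the two steps together waste fewer parameters than one rank-one tensor has.

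\section{Preliminaries on Linear Sections}\label{sec:prelim}

Let $A=\R^m$, $B=\R^n$ and $V=A\otimes B$. We use the same letters for their complexifications. Angle brackets denote linear spans, and $G(r,mn)$ is the Grassmannian of $r$-dimensional subspaces of $V$. The Segre variety $\Sigma$ of rank-one matrices has projective dimension $d:=m+n-2$. For $x=a\otimes b$ we write $a(x)=a$ and $b(x)=b$, and $\tau_x=a\otimes B+A\otimes b$ is the tangent space.

By \cite[Theorem 2.4]{Fri}, a tensor has rank at most $r$ if and only if its slices lie in the span of $r$ rank-one matrices. This gives the following criterion.

\begin{lemma}\label{fried}
Suppose that every $L$ in a dense subset of $G(\ell,mn)$ lies in some $U\in G(r,mn)$ that is a limit of spaces spanned by real rank-one matrices. Then all typical ranks are at most $r$.
\end{lemma}

A \emph{strip} of height $\alpha$ is a space $A_0\otimes B$ with $A_0\subset A$ of dimension $\alpha$. Put
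\[
d(\alpha)=\alpha+n-2,\qquad u(\alpha)=\alpha n-d(\alpha)=(\alpha-1)(n-1)+1 .
\]
A \emph{section} of the strip is a subspace $U_0$ of dimension $u(\alpha)$. A rank-one matrix $x\in U_0$, taken up to scale, is a \emph{simple point} if $U_0\cap\tau_x=\langle x\rangle$. In this case $U_0+\tau_x$ contains the strip.

The monodromy group of the points in a general linear section of an irreducible complex variety is the full symmetric group \cite[Chapter III, \S1]{ACGH}. We use this in the following form.

\begin{lemma}\label{mono}
The tuples $(U_0,x_1,\dots,x_q)$, where the $x_i$ are distinct simple points of a complex section $U_0$ of a given strip, form an irreducible variety.
\end{lemma}

Call a real section \emph{rich} if it is a limit of real sections with at least $mn$ real simple points. Let $t_0=O(\log n)$ be minimal with $\binom{2t_0-2}{t_0-1}\ge mn$, and put $\nu=(t_0-1)^2+1$.

\begin{lemma}\label{seed}
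Let $A'\subset A_0$ and $B'\subset B$ be real of dimension $t_0$. There is a real subspace $N\subset A'\otimes B'$ of dimension $\nu$ such that every real section containing $N$ is rich.
\end{lemma}
\begin{proof}
Let $N\subset A'\otimes B'$ be cut out by $2t_0-2$ general real bilinear forms of rank one. As shown in the proof of \cite[Theorem 1.2]{BER}, it contains $\binom{2t_0-2}{t_0-1}$ real points $x\in\Sigma$ with $N\cap\tau_x=\langle x\rangle$. They are simple points of a general section containing $N$.
\end{proof}

\section{Geometry of relations among rank-one matrices}\label{sec:geo}

In this section we work over $\C$ unless we say otherwise.

\subsection{Sections with Prescribed Relations}
By Lemma~\ref{mono}, an open property of the points of a general section can be checked on one example. We construct an example whose relations are explicit. For sets $P_0,P_1,\dots$ we write $P_{<i}$, $P_{\le i}$ and $P_{>i}$ for the corresponding unions.

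\begin{lemma}\label{tile}
There is an absolute constant $0<c<1/10$ with the following property. Let $4\le\alpha\le cn$ and $u=u(\alpha)$. Let $v_i,q_i$, for $1\le i\le I$, be positive integers with
\begin{equation}\label{seq}
v_1=1,\quad v_{i+1}\le2v_i,\quad v_i\le cq_i,\quad q_i\le cn,\quad \sum_i(q_i-v_i)\le u-\alpha .
\end{equation}
Then a strip of height $\alpha$ has a section spanned by a set $P=P_0\sqcup\dots\sqcup P_I$ of $u+\sum v_i$ simple points. Each block $P_i$ with $i\ge1$ consists of $v_i$ triples $y_{s1},y_{s2},y_{s3}$ and of $e=q_i-3v_i$ points $x_1,\dots,x_e$, such that:
\begin{enumerate}[(a)]
\item $y_{s1}+y_{s2}+y_{s3}+\sum_t\gamma_{st}x_t\in\langle P_{<i}\rangle$ for all $s$, where all maximal minors of the $v_i\times e$ matrix $\gamma$ are nonzero.
\item There are vectors $b^*$ and $b_s',b_s''$, for $1\le s\le v_i$, which together with the $b(x_t)$ are linearly independent. Modulo the $b(x_t)$, the three vectors $b(y_{sj})$ span $\langle b^*,b_s',b_s''\rangle$.
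\end{enumerate}
\end{lemma}

By counting, the relations in (a) are a basis of all linear relations among the points of $P$.

\begin{proof}
Append dummy blocks with $(v_i,q_i)=(0,1)$ until $\sum(q_i-v_i)=u-\alpha=(\alpha-1)(n-2)$. The \emph{level} of block $i$ is an integer in $[1,\alpha-2]$ nearest to $\sum_{i'<i}(q_{i'}-v_{i'})/(n-2)$. From one block to the next, the level grows by $0$ or $1$. Fix a basis $a_1,\dots,a_\alpha$ of $A_0$. For each level $\lambda$ put $H_\lambda=\langle a_\lambda,a_{\lambda+1},a_{\lambda+2}\rangle$, and choose a general rank-one matrix $o_\lambda\in H_\lambda\otimes B$.

Let block $i$ have level $\lambda$. For each of its triples choose two \emph{anchors} $p_s',p_s''$, general of rank one in $\langle a_\lambda,a_{\lambda+1}\rangle\otimes B$. If $i\ge2$, they serve as $2v_i$ of the points $x_t$ of block $i-1$. The points $x_t$ of block $i$ that are not anchors are called \emph{free}, and are general of rank one in $H_\lambda\otimes B$. Thus all $x_t$ of block $i$ lie in $H_\lambda\otimes B$. Let the three vectors $a(y_{sj})$ be a general basis of $H_\lambda$, and define the $y_{sj}$ by
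\[
y_{s1}+y_{s2}+y_{s3}=o_\lambda+p_s'+p_s''-\sum_t\gamma_{st}x_t .
\]
Let $P_0$ consist of the $o_\lambda$, the two anchors for block $1$, and the dummy points. For general $\gamma$, (a) and (b) hold with $b^*=b(o_\lambda)$, $b_s'=b(p_s')$ and $b_s''=b(p_s'')$.

It remains to show that $\dim\langle P\rangle=u$ and that every $x=a\otimes b\in P$ is simple. Delete from each triple one point other than $x$, and then delete $x$. We are left with a list of $u-1$ points, and must show that it is a basis of $\bar V=(A_0/a)\otimes(B/b)$. This is an open condition, so we may specialize the parameters in a way that depends on $x$.

Put $\gamma=0$. Each \emph{hexad} $o_\lambda,p_s',p_s'',y_{s1},y_{s2},y_{s3}$ now spans, up to a change of bases, a general five-dimensional space of $3\times3$ matrices. Indeed, such a space contains six points of $\Sigma$, and their relation has this form. So the six points are simple in their span. Each level has $O(cn)$ hexads.

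\emph{The non-free points of the list are independent in $\bar V$.} Specialize the $b(o_\lambda)$, and also $b$ if $x$ is free, to distinct basis vectors of $B$. Split the other basis vectors into pairs, and let $(b_s',b_s'')$ be one of these pairs. For small $c$ we can arrange that two hexads share a pair only if neither contains $x$ and their levels differ by at least $5$.

Take a linear combination of the non-free points of the list that lies in $\tau_x$. Project $B$ onto a pair used by hexads not containing $x$. The four listed points other than $o_\lambda$ of such a hexad map to a basis of a four-dimensional space $M\subset H_\lambda\otimes\C^2$, because $o_\lambda$ is simple. The spaces $H_\lambda$ that occur are independent, and the support of $a$ meets the rows of at most one of them. So the contribution of each hexad lies in $M\cap(a\otimes\C^2)$.

The vectors $a'\in H_\lambda$ with $M\cap(a'\otimes\C^2)\ne0$ are the zeros of a quadratic form. This form is nonzero at $a(o_\lambda)$. It vanishes at the first factors of the other five points of the hexad, no three of which are collinear. Hence it defines a smooth conic. The vector $a$ is general in a space of dimension at least two, independently of this hexad, so it is not on the conic. Thus the contribution vanishes.

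Next, projecting onto $b(o_\lambda)$ removes each $o_\lambda$ that shares no hexad with $x$. The remaining coefficients vanish because $x$ is simple in every hexad containing it, and these hexads have their own pairs.

\emph{The free points complete a basis.} Omit one row in the support of $a$. The other $a_i$, tensored with a basis of $B/b$, give a basis of $\bar V$ whose elements we call cells. There are $n-1$ cells in each row. The point $o_\lambda$ and the hexads of level $\lambda$ are supported in rows $\lambda-2,\dots,\lambda+4$. A nonzero term of a nonzero maximal minor assigns to the non-free points distinct cells in their supports, such that the unassigned cells complete these points to a basis.

A free point of level $\lambda$ can be specialized to any cell in rows $\lambda,\lambda+1,\lambda+2$. We need a matching of the free points with the unassigned cells, and it suffices to check Hall's condition for intervals of levels. For the interval of all levels the two numbers agree. Any other interval of $j$ levels has access to at least $(j+1)(n-1)$ cells. It carries at most $(j+\frac12)(n-1)+O(cn)$ points of the list, and points of other levels occupy $O(cn)$ of its cells. So Hall's condition holds for small $c$.
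\end{proof}

\subsection{Breaking Relations}
Fix $r=mn-k$. We deform dependent points by linearizing at their relations, in the spirit of the regular decompositions of zero in \cite{BM}. For $W\subset V$ of dimension $r-q$ let
\[
\mathcal I_W=\{(U,\x)\in G(r,mn)\times\Sigma^q\mid W+\langle\x\rangle\subset U\}.
\]
Let $\mathcal I_W^\circ$ be the closure of the locus where $\x$ is independent modulo $W$. For $(U,\x)\in\mathcal I_W$ choose representatives $x_i\in V$. Put $C=\{\zeta\in\C^q\mid\sum \zeta_ix_i\in W\}$ and
\[
\Phi:\bigoplus_i\tau_{x_i}\to\Hom(C,V/U),\qquad \Phi(\dot\x)(\zeta)=\sum_i\zeta_i\dot x_i .
\]
We call $(W,U,\x)$ \emph{movable} if $\Phi$ is surjective and $(U,\x)\in\mathcal I_W^\circ$.

\begin{lemma}\label{move}
\begin{enumerate}
\item Movability is a Zariski open condition on triples.
\item Suppose that $\Phi$ is surjective, and that for some $\dot\x\in\ker\Phi$ the map $\zeta\mapsto\sum \zeta_i\dot x_i$ from $C$ to $V/(W+\langle\x\rangle)$ is injective. Then the triple is movable.
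\item If the triple is real and movable, then $U$ is a limit of spaces $W\oplus\langle\x'\rangle$ with $\x'\in\Sigma^q$ real.
\end{enumerate}
\end{lemma}
\begin{proof}
The differential of the equations $x_i\in U$ is $(\dot U,\dot\x)\mapsto(\dot x_i-\dot U(x_i))_i\in(V/U)^q$, where $\dot U\in\Hom(U/W,V/U)$. Its cokernel is that of $\Phi$. So where $\Phi$ is surjective, $\mathcal I_W$ is smooth of dimension $qd$. Such a triple fails to be movable exactly when the dependent tuples have local dimension $qd$ in $\mathcal I_W$. Semicontinuity of fiber dimension gives (1). In (2), $\dot\x$ lifts to a tangent vector of $\mathcal I_W$, and along a curve with this tangent the points become independent modulo $W$. Part (3) holds because a real neighborhood of a smooth real point is Zariski dense in its component.
\end{proof}

\subsection{Limits of Spans of Real Rank-One Matrices}
Let $A=Z\oplus A_1\oplus\dots\oplus A_J$ be a real decomposition with $Z\ne0$. Write $\alpha_j=\dim A_j$, $d_j=d(\alpha_j)$, $u_j=u(\alpha_j)$ and
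\[
\theta(\alpha)=\frac{k-d(\alpha)}{m-\alpha}=1+\frac{k-d}{m-\alpha}.
\]

\begin{proposition}\label{smooth}
Let $4\le\alpha_j\le\min\{cn,\,mn/(k+n)\}$ for all $j$. Suppose that for each $j$ there is a sequence satisfying \eqref{seq} for $\alpha_j$, with $q_i=\lfloor v_i\theta(\alpha_j)\rfloor+1$ and $\sum_iv_i=h_j$, and that
\[
\sum_j(u_j+h_j)=r .
\]
Then every real $U\in G(r,mn)$ that contains a rich section of each strip $A_j\otimes B$ is a limit of spaces spanned by real rank-one matrices.
\end{proposition}

\begin{proof}
Fix $j$, and let $U_j=\langle P\rangle$ be the section from Lemma~\ref{tile}. Let $\mathcal W$ be the irreducible family of direct sums of one section of each strip $j'\ne j$ and of $\sum_{j'\ne j}h_{j'}$ lines spanned by rank-one matrices. Its members have dimension $r-|P|$.

\emph{Step 1: one block.} Fix $i\ge1$ and write $v=v_i$. Let $A'=Z\oplus\bigoplus_{j'\ne j}A_{j'}$, $m'=m-\alpha_j$ and $k'=k-d_j$. Choose a basis of $A'$ summand by summand, starting with $a_1\in Z$. Extend the vectors in Lemma~\ref{tile}(b) to a basis of $B$. We define a surjection
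\[
\varphi:A'\otimes B\to(A')^3\oplus\C^{k'-3m'}
\]
on the cells of the product basis. Send $a\otimes b^*$, $a\otimes b_s'$ and $a\otimes b_s''$ to $(a,0,0)$, $(0,a,0)$ and $(0,0,a)$. List the cells $a\otimes b(x_t)$ row by row. There are $m'e\ge v(k'-3m')+1$ of them. Send the first $v+1$ to the first basis vector of $\C^{k'-3m'}$, the next $v$ to the second, the next $v$ to the third, and so on until all basis vectors are used. If a group extends over two rows $a,a^+$, send $a\otimes b$ and $a^+\otimes b$ to the same vector as this group. Here $b$ is one of two unused basis vectors of $B$, chosen by the parity of the row $a$. Send all other cells to zero.

Any two cells with the same nonzero image are joined by a chain of such cells in which neighbors share a row or a column. So $\ker\varphi$ is spanned by rank-one matrices. Since $k'+m'\le k$ and $m'\ge mk/(k+n)$, the rank of $\varphi$ on the strip $j'$ is at most
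\[
\alpha_{j'}\frac{q_i}{v}+2\le\alpha_{j'}\frac{k}{m'}+2\le n+2\le d_{j'} .
\]
Hence $U=U_j\oplus\ker\varphi$ has dimension $r$, is spanned by rank-one matrices, and contains a section of every strip.

Let $\Phi_i:\bigoplus_{x\in P_i}\tau_x\to(V/U)^v$ be the map given by the relations in Lemma~\ref{tile}(a). It is surjective. First, moving the simple point $y_{s1}$ inside its strip gives the $s$-th copy of $(A_j\otimes B)/U_j$. Second, the directions $A'\otimes b(x_t)$ give all copies of $\C^{k'-3m'}$, because any $v$ columns of $\gamma$ are independent. Modulo these, the directions $A'\otimes b(y_{s1})$, $A'\otimes b(y_{s2})$, $A'\otimes b(y_{s3})$ give the $s$-th copy of $(A')^3$.

Let $(\psi_t)$ span the kernel of the first $v+1$ columns of $\gamma$. All $\psi_t$ are nonzero. Put $\dot x_t=\psi_t\,a_1\otimes b(x_t)$ for $t\le v+1$, and leave the other points fixed. This vector lies in $\ker\Phi_i$, and it maps the $v$ relations isomorphically onto a space $Y\subset U\cap(Z\otimes B)$. We can therefore write
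\[
U=W\oplus\langle P_{\le i}\rangle\oplus Y\oplus W'',
\]
where $W\in\mathcal W$, $W\cap U_j=0$, and $W''$ is spanned by rank-one matrices and has dimension at least $|P_{>i}|$. Put $W'=W\oplus\langle P_{<i}\rangle\oplus W''$. By Lemma~\ref{move}(2), $(W',U,P_i)$ is movable.

\emph{Step 2: one strip.} Let $W\in\mathcal W$ be general. Let $\mathcal J_i\subset\mathcal I_W$ be the closure of the set of pairs whose tuple is $P_{\le i}$ followed by points $\x_{>i}$ that are independent modulo $W+\langle P_{\le i}\rangle$.

Consider all $(W,\x_{>i},W'',U)$ such that $W''\supset\langle\x_{>i}\rangle$ has the dimension found in Step 1 and $U\supset W\oplus\langle P_{\le i}\rangle\oplus W''$. They form an irreducible variety. By Step 1 and Lemma~\ref{move}(1), $(W',U,P_i)$ is movable at its general point. Moving $P_i$ shows that $\mathcal J_i\subset\mathcal J_{i-1}$. Since $P_0$ is independent modulo $W$, we get $\mathcal J_I\subset\mathcal J_0\subset\mathcal I_W^\circ$.

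The map $\Phi$ of $(W,U,P)$ is block triangular with diagonal blocks $\Phi_i$. By Step 1, each of them is surjective for general $W$ and general $U\supset W\oplus U_j$. So this triple is movable.

\emph{Step 3: all strips.} Put $r_j=\sum_{j'>j}(u_{j'}+h_{j'})$. Let $\mathcal W_j$ be the irreducible family of direct sums of sections of the strips $1,\dots,j-1$, of $r_j$ lines spanned by rank-one matrices, and of an arbitrary space of dimension $\sum_{j'<j}h_{j'}$. General sections are spanned by rank-one matrices, so $\mathcal W_j$ contains the general member of $\mathcal W$. Now choose $W\in\mathcal W_j$, a section $U_j$ and $U\supset W\oplus U_j$, all general. By Step 2 and Lemmas~\ref{mono} and~\ref{move}(1), $(W,U,\x)$ is movable for every tuple $\x$ of $u_j+h_j$ distinct simple points of $U_j$.

Let $\mathcal Y_j$ be the Euclidean closure of the set of real $U$ that contain rich sections of the strips $1,\dots,j$ and $r_j$ real rank-one matrices independent modulo these sections. A dense subset of $\mathcal Y_j$ comes from real data $(W,U_j,U)$ that are general in the above sense and whose sections have at least $mn$ real simple points. For such data we can choose $\x$ real, and Lemma~\ref{move}(3) gives $U\in\mathcal Y_{j-1}$. Hence $\mathcal Y_J\subset\mathcal Y_0$, which is the claim.
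\end{proof}

\section{Real subspaces and quiver representations}\label{sec:quiver}

For dimension vectors of an acyclic quiver let $\chi(\beta,\gamma)=\sum_i\beta_i\gamma_i-\sum_{i\to j}\beta_i\gamma_j$. Write $\beta'\hookrightarrow\beta$ if a general, equivalently every, complex representation of dimension $\beta$ has a subrepresentation of dimension $\beta'$. By a dimension count, this implies $\chi(\beta',\beta-\beta')\ge0$. We use the following criterion of Schofield.

\begin{theorem}[{\cite[Theorems 3.3 and 5.4]{Sch}}]\label{sch}
We have $\beta\hookrightarrow\beta+\gamma$ if and only if $\chi(\beta',\gamma)\ge0$ for all $\beta'\hookrightarrow\beta$.
\end{theorem}

The passage to the reals is an instance of the halving principle of Feh\'er and Matszangosz \cite{FM}. We include the short argument.

\begin{lemma}\label{double}
If $\beta\hookrightarrow\beta+\gamma$, then every real representation of dimension $2\beta+2\gamma$ has a real subrepresentation of dimension $2\beta$.
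\end{lemma}
\begin{proof}
Subrepresentations are the zeros of a section of $\bigoplus_{i\to j}\Hom(\mathcal S_i,\mathcal Q_j)$ on a product of Grassmannians, where $\mathcal S_i$ and $\mathcal Q_j$ are the tautological sub- and quotient bundles. In the complex problem, the sections given by representations generate this bundle, and all of them have zeros. So its top Chern class, which is a product of differences $Y-X$ of Chern roots, is nonzero.

In the real problem all ranks are even, so the bundle is orientable. Write $\prod(1+x^2)$ and $\prod(1+y^2)$ for the Pontryagin classes of $\mathcal S_i$ and $\mathcal Q_j$. By the splitting principle, the rational Euler class is, up to sign, the product of the factors $y^2-x^2$. The rational cohomology rings of the real Grassmannian $G(2a,2a+2b)$ and of the complex Grassmannian $G(a,a+b)$ are isomorphic, with Pontryagin classes corresponding to Chern classes; see \cite{FM}. Hence the Euler class is nonzero, and every section has a zero.
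\end{proof}

Our quivers have one sink, and all other vertices are sources. Some odd entries can then be made even. Restricting a source to a hyperplane lowers its entry of $\gamma$ by one. Dividing the sink by a line lowers its entry of $\beta$ by one. Enlarging the sink raises its entry of $\gamma$ by one. In each case a solution of the new problem gives a solution of the old one.

\begin{lemma}\label{kron}
Let $\mu\ge2$ be even and $2\le\alpha\le m_1\le n$. Let $E\to\R^{m_1}\otimes\R^n$ be linear, with $\dim E=m_1n-\ell_1\ge\mu$. If
\[
\alpha(m_1-\alpha)-\mu(\ell_1-\alpha n+\mu)\ge2\mu n,
\]
then some $\mu$-dimensional subspace of $E$ maps into $R\otimes\R^n$ for some $R$ of dimension $\alpha$.
\end{lemma}
\begin{proof}
Use the quiver with $n$ arrows from $E$ to $\R^{m_1}$, and let $\beta=(\mu,\alpha)$. The left-hand side is $\chi(\beta,\gamma)$. Making all entries even lowers it by at most $\mu+n+\mu n\le2\mu n$. Now halve $\beta$ and $\gamma$. In a general representation of dimension $\beta$, a general vector of any nonzero subspace of the source has $n$ images in the sink. We do not need their span exactly, only Theorem~\ref{sch}, which we verify as follows.

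Write $\beta=(s,f)$ and $\gamma=(t,g)$, and let $(e,y)\hookrightarrow\beta$. Since $n\ge f$, there is a representation of dimension $\beta$ in which every subrepresentation satisfies $y/f\ge e/s$. If $s\le f$, take multiplication of polynomials of degree less than $s$ by polynomials of degree at most $f-s$. Comparing degrees gives $y\ge e+f-s$ whenever $e>0$. If $s>f$, take the dual of such a representation, which uses $s-f+1$ arrows. Here $s\le n$: otherwise $\mu>2n$, and we treat that case at the end. Thus
\[
\chi((e,y),\gamma)=e(t-ng)+yg\ge\frac es\,\chi(\beta,\gamma)\ge0,
\]
and Theorem~\ref{sch} and Lemma~\ref{double} finish the proof.

If $\mu>2n$, the hypothesis forces $\ell_1-\alpha n+\mu\le0$. Then any $R$ works, by linear algebra.
\end{proof}

\begin{lemma}\label{star}
Let $E_j\to X$, for $1\le j\le J$, be real linear maps, with $\dim E_j=s_j+t_j$ and $\dim X=f+g$. Suppose that $f$ and the $s_j$ are positive and even, that $0<t_j\le g$, and that $(s_j,t_j)=(s,t)$ for $j\ge4$. Suppose also that $s_j\le2s$, that $8s\le f\le(J-3)s/2$, and that
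\begin{equation}\label{chi}
fg-\sum_js_j(g-t_j)\ge2\sum_js_j .
\end{equation}
Then there are subspaces $G_j\subset E_j$ of dimension $s_j$ whose images span a space of dimension at most $f$.
\end{lemma}
\begin{proof}
The left-hand side of \eqref{chi} is $\chi(\beta,\gamma)$ for $\beta=(s_j;f)$ and $\gamma=(t_j;g)$. It stays nonnegative when we make $\gamma$ even. Halve all entries, keeping the notation, and let $(e_j;y)\hookrightarrow\beta$. For $I\subset\{1,2,3\}$ put $f_I=f-\sum_{j\in I}s_j$. We claim that
\begin{equation}\label{vertex}
\sum_{j\in I}e_j+\frac{f_I}{(J-3)s}\sum_{j\ge4}e_j\le y .
\end{equation}
Consider a representation whose sink is the direct sum of the sources in $I$ and of $\C^{f_I}$, and in which the sources $j\ge4$ map generically to $\C^{f_I}$. Take a subrepresentation of dimension $(e_j;y)$. Its sink meets $\C^{f_I}$ in dimension $y_0\le y-\sum_{j\in I}e_j$. Put $y_1=f_I-y_0$ and $p=s/f_I$, and let $\bar e$ be the mean of the $e_j$ with $j\ge4$. The dimension count for the general summand gives $\sum_{j\ge4}e_j(y_1-s+e_j)\le y_0y_1$. By convexity,
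\[
(J-3)\,\bar e\,(y_1-s+\bar e)\le y_0y_1 .
\]
If $\bar e>py_0$, the left-hand side exceeds $(J-3)p(1-p)y_0y_1$. This is impossible, because $2/(J-3)\le p\le1/2$. So $\bar e\le py_0$, which proves \eqref{vertex}.

Average \eqref{vertex} over a random set $I$ that contains $j\le3$ with probability $w_j$, where $w_j=1-t_j/g$. Since $\chi(\beta,\gamma)\ge0$, the mean of $f_I$ is at least $(J-3)sw_4$. Hence $\sum_jw_je_j\le y$, that is, $\chi((e_j;y),\gamma)\ge0$. Apply Theorem~\ref{sch} and Lemma~\ref{double}.
\end{proof}

\section{Asymptotics and proofs of the main theorems}\label{sec:asym}

Fix $\kappa$ and $\varepsilon$. It suffices to prove the bound in Theorem~\ref{main} for all late terms of any sequence of formats with
\[
m\le n\le\kappa m,\qquad \sigma:=n^2/\ell\to\infty,\qquad \sigma^3/n\to0 .
\]
Note that $\sigma^2n$ and $\sigma n\log^2n$ are $o(\ell)$. Put $r=\lceil\rho+\varepsilon\rceil$ and $k=mn-r$. Then
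\begin{equation}\label{slack}
k\sim mnd/\ell\asymp\sigma n\qquad\text{and}\qquad rd-k\ell\ge\varepsilon\ell .
\end{equation}
Let $\mu_0$ be an even integer, large in terms of $\kappa$ and $\varepsilon$, and put $\eta=1/\mu_0$. Constants in $O(\cdot)$ and $\asymp$ may depend on $\kappa$, $\varepsilon$ and $\eta$. Constants in $\lesssim$ depend only on $\kappa$.

\subsection{Choosing the Strips}
Put $Q=\lfloor cmn/(4k)\rfloor\asymp n/\sigma$. For $\alpha\le m/2$ and $v\le Q$ we have $\lfloor v\theta(\alpha)\rfloor+1\le cn$. Call the height $\alpha$ \emph{good} if some $1\le v\le Q$ satisfies
\begin{equation}\label{good}
\lfloor v\theta(\alpha)\rfloor+1-v\theta(\alpha)\le\eta v/m .
\end{equation}

\begin{lemma}\label{farey}
There is a bound $O(1)$ such that every interval of that length in $[1,m/2]$ contains good heights of both parities.
\end{lemma}
\begin{proof}
Let $q'/v'\le\theta(\alpha)<q/v$ be consecutive fractions with denominators at most $Q$. They differ by $1/(vv')$, and $v+v'>Q$. If $\alpha$ is not good, then $\min\{v,v'\}<2m/(\eta Q)=O(\sigma)$. So $\theta(\alpha)$ is within $2/Q=O(\sigma/n)$ of a fraction with denominator $O(\sigma)$. Since $\theta(\alpha+1)-\theta(\alpha)\asymp\sigma/n$, each such fraction excludes $O(1)$ consecutive heights. The distance between two such fractions is at least a constant times $\sigma^{-2}$, and $\sigma/n=o(\sigma^{-2})$.
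\end{proof}

For numbers $z,\alpha_1,\dots,\alpha_J$ with sum $m$, put
\[
f=\sum_jd_j-k,\qquad g=\ell-zn-f,\qquad \Delta=\sum_j\big(d_ju_j+\alpha_j(m-\alpha_j)\big)-kg .
\]
One may think of $\Delta$ as the expected dimension of the family of $U\supset L$ that contain sections of strips of these heights. Direct computation gives $\sum u_j=r-\ell+g$ and
\begin{align}
\sum_j\big(u_j(k-d_j)-\alpha_j(m-\alpha_j)\big)&=k(r-\ell)-\Delta,\label{id1}\\
fg-\sum_jd_j(g-u_j)&=\Delta-\sum_j\alpha_j(m-\alpha_j),\label{id2}\\
(n-2)\sum_j\alpha_j^2+(m-z)\big((n-2)^2+m\big)-J(n-2)^2-kg&=\Delta.\label{id3}
\end{align}
We fix $J=\lceil k/n\rceil+10\asymp\sigma$. Let $\mu_1\in\{\mu_0-1,\mu_0\}$ have the parity of $k$, and let $\mu_2=\mu_3=0$.

\begin{lemma}\label{param}
There are integers $z,\alpha_1,\dots,\alpha_J\asymp n/\sigma$ with sum $m$ and $\alpha_4=\dots=\alpha_J=:\alpha$, and an even integer $\mu_4=\dots=\mu_J=:\mu\asymp\sigma$, such that the following hold with $w=z+\alpha_1$.
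\begin{enumerate}[(i)]
\item The heights $\alpha$ and $\alpha_1$ are good, $\alpha_2+\alpha_3\le3\eta\ell/n$, and $\alpha_j\le mn/(k+n)$ for all $j$.
\item The numbers $f$ and $d_j-\mu_j$ are even, $10n\le f\le12n$, and $u_j\le g$ for all $j$.
\item $3\mu_0n\le w(m-w)-\mu_0(\ell-wn)\le O(n)$.
\item $3\mu n\le\alpha(m-z-\alpha)-\mu(\ell-zn-\alpha n)\le O(\sigma n)$.
\item $\Delta=\varepsilon\ell/2+o(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find real numbers for which $\Delta$ and the middle terms of (iii) and (iv) vanish. Then we round.

The middle term of (iii) has a zero $w\sim\ell/(n+\eta m)$. Let $\alpha$ range over the interval on which
\[
\xi:=m-w-(J-3)\alpha\in[\eta\ell/n,\,2\eta\ell/n].
\]
This interval has length $\asymp n/\sigma^2$. On it $\alpha\sim mn/k\sim\ell/d$. Put $\alpha_2=\alpha_3=\xi/2$ and $\alpha_1=w-z$, where $0\le z\le w$. Then $f=J(n-2)+m-z-k$ lies in $[10n,12n]$. By \eqref{id3},
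\[
\Delta=mn^2-k(\ell-zn)+o(n^3),\qquad \frac{\partial\Delta}{\partial z}\sim kn,\qquad \frac{\partial\Delta}{\partial\alpha},\ \frac{\partial\Delta}{\partial w}=O(n^2).
\]
So $\Delta=0$ has a unique solution $z=z(\alpha)$. It satisfies $z\sim\ell m/(nd)$ and $z'(\alpha)=o(1)$. It follows that $g\sim\alpha n$, and that both $\alpha_j$ and $\alpha-\alpha_j$ are $\asymp n/\sigma$ for $j\le3$. In particular $u_j\le g$ for $j\le3$.

Put $\delta=\ell-zn-\alpha n=g-u_4+O(n)$. By \eqref{id2}, $\sum_jd_j(g-u_j)=fg+O(n^2)$. The first three terms contribute between $0$ and $(3+o(1))ng$, so $\delta\asymp g/J\asymp n^2/\sigma^2$. In particular $u_4\le g$. As $\alpha$ runs through its interval, $\delta$ decreases by an amount $\asymp n^2/\sigma^2$, hence by at least a fixed proportion. So the quotient $\alpha(m-z-\alpha)/\delta$, which is $\asymp\sigma$, increases by an amount $\asymp\sigma$. Choose $\alpha$ so that it is an even integer $\mu$.

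Now round to integers. Decrease $z$ by an amount between $1$ and $3$, and increase each of $\alpha$ and $w$ by an amount between $10$ and $O(1)$. By Lemma~\ref{farey} we can do this so that $\alpha$ and $w-z$ are good and
\[
\alpha\equiv n,\qquad w\equiv m-(J-3)n,\qquad z\equiv w-n-k\pmod2 .
\]
Then (iii) and (iv) hold, $\xi$ is even and has changed by $O(\sigma)$, and $-\Delta\asymp kn$.

Finally put $\alpha_2=\xi/2+x$ and $\alpha_3=\xi/2-x$, with $x\equiv n-\xi/2 \pmod 2$. This gives the parities in (ii). By \eqref{id3}, it raises $\Delta$ by $2(n-2)x^2$. So for some $x=O(\sqrt k)=o(n/\sigma)$ we have $|\Delta-\varepsilon\ell/2|=O(n\sqrt k)=o(\ell)$. The inequalities $u_j\le g$ survive these changes, and $\alpha_j\le\alpha\le m/(J-3)\le mn/(k+n)$.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main} -- first part]
We check that the heights from Lemma~\ref{param} satisfy the hypotheses of Proposition~\ref{smooth}.

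Fix $j$. Let $v$ be as in \eqref{good} if $j\ne2,3$, and let $v=Q$ otherwise. Consider the sequence $v_i=\min\{2^{i-1},v\}$. We can cut it off to have any prescribed positive sum, lowering the last term if necessary. Put $q_i=\lfloor v_i\theta(\alpha_j)\rfloor+1$. Since $\theta(\alpha_j)\to\infty$, the first four conditions in \eqref{seq} hold. Let $\bar h_j$ be the largest sum for which the last one holds too. For this sum, $u_j-\alpha_j-\sum(q_i-v_i)=O(\sigma)$. Multiplying by $m-\alpha_j$ gives
\[
(u_j-\alpha_j)(m-\alpha_j)=\bar h_j(k-d)+\omega_j,\qquad 0\le\omega_j\le m\sum_i\big(q_i-v_i\theta(\alpha_j)\big)+O(\sigma n).
\]
In particular $\sum\bar h_j\le m^2n/(k-d)\lesssim\ell$.

Each term $q_i-v_i\theta(\alpha_j)$ is at most $1$, and all but $O(\log n)$ of the $v_i$ equal $v$. For $j\ne2,3$, \eqref{good} therefore gives $\omega_j\le\eta\bar h_j+O(\sigma n+n\log n)$. For $j=2,3$ the number of terms is $\lesssim\alpha_j$, so $\omega_j\lesssim\eta\ell$. Altogether $\sum\omega_j\lesssim\eta\ell$. By \eqref{id1}, \eqref{slack} and Lemma~\ref{param}(v),
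\[
(k-d)\Big(\sum_j(u_j+\bar h_j)-r\Big)=rd-k\ell-\Delta-\sum_j\omega_j\ge0
\]
for small $\eta$. On the other hand $r-\sum u_j=zn+f\ge J$. So there are $1\le h_j\le\bar h_j$ with $\sum(u_j+h_j)=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} -- second part]
Let $L\in G(\ell,mn)$ be real, with annihilator $L^\perp\subset A^*\otimes B^*$. After an arbitrarily small perturbation of $L$, we will find a decomposition of $A$ with the chosen heights and a space $U\supset L$ as in Proposition~\ref{smooth}. By Lemma~\ref{fried}, this proves the theorem.

By Lemma~\ref{kron} and Lemma~\ref{param}(iii), there are $R_1\subset A^*$ of dimension $w$ and $S_1\subset L^\perp\cap(R_1\otimes B^*)$ of dimension $\mu_1$. Choose $Z^*\subset R_1$ of dimension $z$. For $j=2,3$ let $S_j=0$, and let $R_j\supset Z^*$ be any space of dimension $z+\alpha_j$. For $j=4,\dots,J$ in turn, map a complement of $S_1\oplus\dots\oplus S_{j-1}$ in $L^\perp$ to $(A^*/Z^*)\otimes B^*$. Here $m_1=m-z$ and $\ell_1=\ell-zn+O(\sigma^2)$, so Lemma~\ref{kron} applies by (iv). It gives $R_j\supset Z^*$ of dimension $z+\alpha$, and $S_j\subset R_j\otimes B^*$ of dimension $\mu$ inside that complement.

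Write $L^\perp=S_0\oplus S_1\oplus\dots\oplus S_J$. We perturb $L$ by perturbing these summands. First move each pair $(S_j,R_j)$ by its own automorphism of $A^*$, close to the identity and preserving $Z^*$, so that the spaces $R_j/Z^*$ become independent. Then there is a decomposition $A=Z\oplus A_1\oplus\dots\oplus A_J$ with $R_j=Z^*\oplus A_j^*$. Put $V_1=\bigoplus_jA_j\otimes B$. Next perturb each $S_j$ inside $R_j\otimes B^*$, and $S_0$ freely, so that restriction to $V_1$ is injective on $L^\perp$. Now $L_1=L\cap V_1$ has dimension $\ell-zn=f+g$. Restriction identifies $L^\perp$ with the kernel of $V_1^*\to L_1^*$, and $S_j$ with a subspace of $(A_j\otimes B)^*$.

Since $(\mu_j+1)t_0\le n$, the forms in $S_j$ vanish on some $A'\otimes B'\subset A_j\otimes B$ with both factors of dimension $t_0$. Choose $N_j\subset A'\otimes B'$ by Lemma~\ref{seed}. Let $E_j$ be a complement of $S_j$ in the annihilator of $N_j$ in $(A_j\otimes B)^*$. We apply Lemma~\ref{star} to the restriction maps $E_j\to L_1^*$, with $s_j=d_j-\mu_j\sim n$ and $t_j=u_j-\nu$. By (ii), only \eqref{chi} needs checking. By \eqref{id2}, its left-hand side equals
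\[
\Delta-\sum_j\big(\alpha_j(m-\alpha_j)-\mu_j(g-u_j)\big)-O(\sigma n\log^2n).
\]
We bound the terms of the sum, using $g-u_j=\ell-zn-\alpha_jn+O(n)$.
\begin{itemize}
\item By (iv), each term with $j\ge4$ is $\alpha z+O(\sigma n)$. Together they are at most $mz+o(\ell)$.
\item By (iii), the term with $j=1$ is at most $\alpha_1m-(1-\eta)wm+o(\ell)\le-mz+\eta\ell+o(\ell)$.
\item By (i), the terms with $j=2,3$ add up to at most $3\eta\ell$.
\end{itemize}
So the left-hand side of \eqref{chi} is at least $(\varepsilon/2-4\eta-o(1))\ell$. The right-hand side is $o(\ell)$, so \eqref{chi} holds for small $\eta$.

Let $G_j\subset E_j$ be the resulting spaces. The kernel of $\bigoplus_j(S_j\oplus G_j)\to L_1^*$ has dimension at least $\sum d_j-f=k$. Choose a $k$-dimensional subspace of this kernel, regard it as a subspace of $L^\perp$, and let $U\subset V$ be its annihilator. Then $U\supset L$ has dimension $r$. For every $j$, it contains the annihilator of $S_j\oplus G_j$ in $A_j\otimes B$. This is a real section containing $N_j$, so it is rich.
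\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $\rho=mn-mnd/(\ell+d)$. On $[\ell_0,2\ell_0]$, the increments of $\rho$ as a function of $\ell$ agree up to a factor $4$. They are of order $n^3/\ell_0^2\to0$, while the total increase is of order $n^3/\ell_0\to\infty$. So for fixed $\varepsilon$, the proportion of $\ell$ with $\lceil\rho\rceil-\rho<\varepsilon$ is at most $4\varepsilon+o(1)$. For all other $\ell$, Theorem~\ref{main} shows that $\lceil\rho\rceil$ is the only typical rank. Let $\varepsilon\to0$.
\end{proof}

\end{document}
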